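\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Sharp criteria for the order of the self--binding transition in the Hartree functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the translation invariant Hartree functional with a short--range potential $V$ has a minimizer at the critical coupling, that is, when its binding transition is of first order. For a radial potential in $d=2$ with an attractive core and a repulsive tail, we prove that this happens if and only if $\int|x|^2V<0$. The proof rests on a sharp non--local Gagliardo--Nirenberg inequality. In $d=1$, we show that the transition is of first order whenever it occurs, provided $\int V\neq0$ or $V=o(x^{-2})$, and that this fails for a potential with an $x^{-2}$ tail. These results address two open problems of Ikoma and My\'sliwy. A variational criterion covers general potentials in every dimension.
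\end{abstract}

\section{Introduction}

\subsection{Motivation}

\subsubsection{Self--binding and its order}

A quantum particle that deforms the medium around it may be captured by the deformation. The standard model of this effect is the Hartree, or Pekar, functional
\[
\cE_g(u):=\frac12\|\nabla u\|_2^2-\frac g4\,\cD(u),\qquad
\cD(u):=\iint_{\R^d\times\R^d}|u(x)|^2V(x-y)|u(y)|^2\,dx\,dy .
\]
Here $g>0$, and $V$ is attractive where it is positive. Self--bound states of mass $m>0$ are the minimizers of
\begin{equation}\label{minpro}
e(g,m):=\inf_{u\in S_m}\cE_g(u),\qquad S_m:=\{u\in H^1(\R^d):\|u\|_2^2=m\}.
\end{equation}
They exist above a critical coupling $g^*$ and do not exist below it. When $g^*>0$, we follow Ikoma and My\'sliwy \cite{IM} and say that the transition is of \emph{first order} if \eqref{minpro} has a minimizer at $g=g^*$, and of \emph{second order} otherwise.

For $V\in L^{d/2}$ with a positive lower bound near the origin, it is proved in \cite[Theorem 1.2]{IM} that the transition is of first order in $d=3$. In $d=2$ it is shown there to be of second order if $V$ is $C^1$, radial and non--increasing, $x\cdot\nabla V\in L^1$, and $2V+x\cdot\nabla V$ vanishes on exactly one circle. Two problems are left open in \cite{IM}: which conditions are really needed in $d=2$, and whether a minimizer exists at $g^*$ in $d=1$ when $g^*>0$.

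\subsubsection{Brief description of main results}

We find that both orders occur in $d=1$ and in $d=2$. To see what decides between them in $d=2$, let the density $\rho=|u|^2$ vary slowly and let $V$ be radial. Formally,
\[
\cD(u)\approx\Big(\int V\Big)\|\rho\|_2^2-\frac14\Big(\int|x|^2V\Big)\|\nabla\rho\|_2^2 ,
\]
an expansion familiar from weakly non--local optics \cite{KB}. The first term scales like the kinetic energy, so the sign of the second moment tells whether a wide state prefers to contract or to spread. This says nothing about states whose size is comparable to the range of $V$, and these could bind first. Our principal result is that, for radial potentials with an attractive core and a repulsive tail, the prediction of the expansion is nevertheless exact.

\subsubsection{Background}

Existence of minimizers at negative energy goes back to Lieb \cite{Lieb} and Lions \cite{Lions}. Since \cite{IM}, Pistillo \cite{P} has treated potentials in $L^\infty+L^{3/2,\infty}$ away from the threshold, and Lv and Zhang \cite{LZ} have found the exact threshold and the critical minimizer for the Yukawa potential. Both works are set in $d=3$.

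In $d=2$, the condition $g\le g^*$ is the \emph{Hartree stability} of Lewin, Nam and Rougerie \cite[Section 2.2.1]{LNR}. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$, and let $a_*:=\|Q\|_2^2$. By \cite{W},
\begin{equation}\label{GN}
\|u\|_4^4\le\frac2{a_*}\|u\|_2^2\|\nabla u\|_2^2\qquad\text{for }u\in H^1(\R^2),
\end{equation}
with equality for $u=Q$. In our notation, it is observed in \cite{LNR} that
\begin{equation}\label{LNR}
\frac{a_*}{m\int V_+}\le g^*\le g_Q:=\frac{a_*}{m(\int V)_+}\in(0,\infty],
\end{equation}
where $V_\pm:=\max\{\pm V,0\}$. This determines $g^*$ for $V\ge0$. The difficulty lies in potentials that change sign.

\subsection{Main result}

Since $\|\nabla|u|\|_2\le\|\nabla u\|_2$, we work with real--valued functions. We use the following assumptions:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $V\in L^{\max\{1,d/2\}}(\R^d)$;
\item\label{H2} $\cD(u)>0$ for some $u\in H^1(\R^d)$;
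\item\label{H3} $V_+\not\equiv0$, and there is $r_0\in(0,\infty)$ such that $V\ge0$ for $|x|<r_0$ and $V\le0$ for $|x|>r_0$.
\end{enumerate}
Without \ref{H2} there is no binding at any coupling. Condition \ref{H3} implies \ref{H2}: take $u$ positive in $B_{r_0/2}(0)$ and zero elsewhere. We set
\[
T(u):=\|\nabla u\|_2^2,\qquad \cR(u):=\frac{\cD(u)}{\|u\|_2^2\,T(u)},
\]
\[
\Lambda:=\sup_{S_1}\cR,\qquad
\Lambda_0:=\lim_{\delta\downarrow0}\,\sup\{\cR(u)_+:u\in S_1,\ T(u)\le\delta\}.
\]

The first theorem provides the framework. Its statements for $g\ne g^*$ are essentially known \cite{Lions,IM,P}.

\begin{theorem}\label{thm:gen}
Let $d\ge1$, $m>0$, assume {\rm\ref{H1}} and {\rm\ref{H2}}, and put $g^*:=2/(m\Lambda)\in[0,\infty)$. Then $e(g,m)<0$ exactly for $g>g^*$. Problem \eqref{minpro} has a minimizer for $g>g^*$ and none for $0<g<g^*$. If $g^*>0$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
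\item the transition is of first order;
\item the right derivative of $g\mapsto e(g,m)$ at $g^*$ is strictly negative;
\item $\cR(u)\ge\Lambda_0$ for some $u\in S_1$.
\end{enumerate}
For $d\ge2$ we have $g^*>0$. Moreover $\Lambda_0=\frac2{a_*}(\int V)_+$ if $d=2$, and $\Lambda_0=0$ if $d\ge3$. In particular, the transition is of first order for all $d\ge3$.
\end{theorem}

Our main theorem concerns the plane.

\begin{theorem}\label{thm:2d}
Let $d=2$, $m>0$ and $0\not\equiv V\in L^1(\R^2)$.
\begin{enumerate}
\item Suppose that $V$ is radial and satisfies {\rm\ref{H3}}. Then
\[
\text{the transition is of first order}\iff\int_{\R^2}|x|^2V\,dx<0\iff g^*<g_Q ,
\]
where the integral is allowed to be $-\infty$.
\item Suppose that $V\ge0$, or that $V$ is radial and
\begin{equation}\label{M}
M(r):=\int_{|x|<r}|x|^2V\,dx\ge0\qquad\text{for all }r>0 .
\end{equation}
Then $\int V>0$, {\rm\ref{H2}} holds, $g^*=g_Q$, and the transition is of second order.
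\item Suppose {\rm\ref{H2}}, and that $\int V\le0$ or $\int|x|^2V_+<\int|x|^2V_-\le\infty$. Then $g^*<g_Q$ and the transition is of first order.
\end{enumerate}
\end{theorem}

\begin{remark}
The planar potentials of \cite[Theorem 1.2]{IM} are non--negative. They fall under the easy case of assertion 2, which only needs the argument behind \eqref{LNR}. As a sign--changing example, $V=e^{-|x|^2}-\beta e^{-|x|^2/L^2}$ with $0<\beta<1<L$ has a first order transition exactly when $\beta L^4>1$.
\end{remark}

\begin{remark}
Assertion 1 becomes false if radial symmetry is dropped or if a second change of sign is allowed; see Proposition \ref{p:opt}. For potentials covered by neither assertion 2 nor assertion 3, we have only the variational criterion (c).
\end{remark}

To state the inequality behind Theorem \ref{thm:2d}, define
\[
h(z):=\int_{\R^d}u(x+z)^2u(x)^2\,dx,\qquad\text{so that}\qquad\cD(u)=\int_{\R^d}Vh\,dz .
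\]
For $d=2$, let $\bar h(r)$ be the mean of $h$ over the circle $|z|=r$.

\begin{theorem}\label{thm:ineq}
For every $0\ne u\in H^1(\R^2)$ we have $h\in C^1(\R^2)$ and
\begin{equation}\label{key}
\bar h(r)-\frac r2\,\bar h'(r)<\frac2{a_*}\|u\|_2^2\|\nabla u\|_2^2\qquad\text{for all }r>0 .
\end{equation}
\end{theorem}

The constant is optimal, since \eqref{key} reduces to \eqref{GN} as $r\to0$.

Our last result treats the line. Put $\tau_\pm:=\limsup_{R\to\infty}R\int_{|x|>R}V_\pm\,dx$. Both numbers vanish if $xV\in L^1$ or $V=o(x^{-2})$.

\begin{theorem}\label{thm:1d}
Let $d=1$, $m>0$, and assume {\rm\ref{H1}} and {\rm\ref{H2}}.
\begin{enumerate}
\item If $\int V>0$, then $g^*=0$.
\item If $\int V<0$, or if $\int V=0$ and $\tau_-=0$, then $g^*>0$ and the transition is of first order.
\item If $\int V=0$ and $\tau_+<\infty$, then $g^*>0$ if and only if $\tau_-<\infty$.
\item For $V(x)=(1-x^2)/(1+x^2)^2$ we have $g^*>0$, and the transition is of second order.
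\end{enumerate}
\end{theorem}

\begin{remark}
The potential in assertion 4 satisfies the standing assumptions (A1), (A2) of \cite{IM}, and has $\int V=0$ and $\tau_-=2$. Its small positive multiples show that $\tau_-=0$ in assertion 2 cannot be relaxed to smallness of $\tau_-$.
\end{remark}

We close the introduction with the ideas of the proofs. Theorems \ref{thm:gen} and \ref{thm:1d} follow from concentration compactness applied to $\cR$, once $\Lambda_0$ is known. The main work is Theorem \ref{thm:ineq}. The left side of \eqref{key} is a quadratic form in $\rho$ whose Fourier multiplier equals one at the origin but is unbounded above, so \eqref{GN} does not imply it. We fix $r=1$ and $\|u\|_2=1$ and distinguish three ranges of $T(u)$. For large $T$ we use Green's formula with an explicit discontinuous weight. For intermediate $T$ we use bounds on $\hat\rho$. For small $T$, where the inequality is asymptotically sharp, we show that a counterexample would produce a maximizer. Its Euler--Lagrange equation forces it to be too smooth to profit from the frequencies at which the multiplier exceeds one.

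\section{Preliminaries}

For $u\in S_1$ we write $\rho=u^2$, $T=T(u)$ and $u_t:=t^{d/2}u(t\,\cdot)$. Our Fourier transform is $\hat\rho(k)=\int\rho e^{-ik\cdot x}dx$. Only the even part of $V$ enters $\cD$, so we put $\hat V(k):=\int V\cos(k\cdot x)\,dx$.

Young's and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{young}
|\cD(u)|\le C\|V\|_q\,T^{d/(2q)}\qquad\text{for }u\in S_1,\quad\max\{1,d/3\}\le q\le\infty .
\end{equation}
Under \ref{H1}, $V$ is the sum of a bounded compactly supported function and a function with arbitrarily small norm in $L^{\max\{1,d/2\}}$. Hence for every $\e>0$,
\begin{equation}\label{inf}
|\cD(u)|\le\e T+C_\e\qquad\text{for }u\in S_1 .
\end{equation}
In particular, $\Lambda<\infty$ if and only if $\Lambda_0<\infty$.

We call $\cG(u)=B(u^2,u^2)$ \emph{admissible} if $B$ is a bounded symmetric translation invariant bilinear form on $X$, where either $X=L^p(\R^d)$ with $1<p<d/(d-2)_+$, or $d=2$ and $X=H^{1/4}(\R^2)$. By Young's inequality $\cD$ is admissible, with $p=2$ for $d=1$ and $p=d/(d-1)$ for $d\ge2$.

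\begin{lemma}\label{l:cc}
Let $\cG$ be admissible.
\begin{enumerate}
\item Let $\{u_n\}$ be bounded in $H^1$ with $\liminf\cG(u_n)>0$. After translations and passage to a subsequence, $u_n\rightharpoonup u\ne0$ in $H^1$ and $\cG(u_n)=\cG(u)+\cG(u_n-u)+o(1)$.
\item If $\ell:=\sup_{S_1}\cG/T\in(0,\infty)$ has a maximizing sequence along which $T$ stays in a compact subset of $(0,\infty)$, then $\ell$ is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X=H^{1/4}$, put $p=2$. A product of two $H^1$--bounded sequences is bounded in $X$, and it tends to zero in $X$ if it does so in $L^p$. For $X=H^{1/4}$ this follows by interpolation, since the product is bounded in $W^{1,4/3}(\R^2)\subset H^{1/2}(\R^2)$.

Thus $u_n\not\to0$ in $L^{2p}$. An $H^1$--bounded sequence with $\sup_z\|u_n\|_{L^2(B_1(z))}\to0$ tends to zero in $L^{2p}$ \cite[Part 2, Lemma I.1]{Lions}, so we may assume $u_n\rightharpoonup u\ne0$. Let $w_n:=u_n-u$. Rellich's theorem and $u\in L^{2p}$ give $uw_n\to0$ in $L^p$, hence in $X$. Also $w_n^2\rightharpoonup0$ in $X$. Expanding $B(u_n^2,u_n^2)$ proves assertion 1.

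For assertion 2, apply this to the maximizing sequence. Let $\theta:=\|u\|_2^2\in(0,1]$ and assume $T(w_n)\to T'$. Then
\[
\ell\,(T(u)+T')=\cG(u)+\lim\cG(w_n)\le\ell\theta T(u)+\ell(1-\theta)T' .
\]
This forces $\theta=1$, $T'=0$ and $\cG(u)=\ell T(u)$.
\end{proof}

In $d=2$ we shall use the sharp inequality of Del Pino and Dolbeault \cite{DD},
\begin{equation}\label{DD}
\pi\|u\|_6^6\le\|\nabla u\|_2^2\|u\|_4^4\qquad\text{for }u\in H^1(\R^2).
\end{equation}
Inserting $(a^2-b^2)^2\le\frac43(a-b)(a^3-b^3)$ into the double integral representation of $|\nabla|$ gives the Stroock--Varopoulos bound $\||\nabla|^{1/2}\rho\|_2^2\le\frac43\langle u^3,|\nabla|u\rangle$. By Cauchy--Schwarz and \eqref{DD},
\begin{equation}\label{SV}
\||\nabla|^{1/2}\rho\|_2^2\le\frac4{3\sqrt\pi}\,T\|\rho\|_2\qquad(d=2).
\end{equation}

For $d=1,2$, let $C_d:=\sup_{S_1}\||\nabla|^{1-d/2}\rho\|_2^2/T$. Then $C_2=2/a_*$. In $d=1$ we have $\|\rho\|_\infty\le T^{1/2}$, so $\|\rho\|_2^2\le T^{1/2}$, $\|\rho'\|_2^2\le4T^{3/2}$ and $C_1\le2$. Together with \eqref{SV}, this shows that
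\begin{equation}\label{next}
\||\nabla|^{(3-d)/2}\rho\|_2^2\le CT^{3/2}\qquad\text{for }u\in S_1,\ d=1,2.
\end{equation}

\begin{lemma}\label{l:zero}
Assume {\rm\ref{H1}}. If $d\ge3$, then $\Lambda_0=0$. If $d=1,2$ and
\[
\kappa:=\limsup_{k\to0}|k|^{d-2}\hat V(k)<\infty,
\]
then $\Lambda_0\le C_d\kappa_+$, with equality if the upper limit is a limit.
\end{lemma}

\begin{proof}
For $d\ge3$, split $V$ as above and use \eqref{young} with $q=d/3$ and $q=d/2$. This gives $|\cD(u)|\le C_\e T^{3/2}+\e T$.

For $d=1,2$, $\hat V$ is bounded, so $\hat V(k)\le(\kappa_++\e)|k|^{2-d}+A_\e|k|^{3-d}$ for all $k$. Since $\cD(u)=(2\pi)^{-d}\int\hat V|\hat\rho|^2$, \eqref{next} yields $\cR(u)\le(\kappa_++\e)C_d+CA_\e T^{1/2}$, which proves the upper bound. If $\kappa>0$ is a limit, dominated convergence gives, for each $u\in S_1$,
\[
\cR(u_t)=\frac1{(2\pi)^dT}\int t^{d-2}\hat V(tk)|\hat\rho(k)|^2dk\longrightarrow\frac{\kappa}{T}\,\||\nabla|^{1-d/2}\rho\|_2^2\qquad\text{as }t\downarrow0 .
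\]
Hence $\Lambda_0\ge C_d\kappa$.
\end{proof}

\section{Existence of minimizers}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By \eqref{inf}, $e(g,m)$ is finite and minimizing sequences are bounded in $H^1$. Dilation and \eqref{young} give $e(g,m)\le0$. On $S_m$,
\[
\cE_g(u)=\frac{T(u)}2\Big(1-\frac{gm}2\cR(u)\Big).
\]
Thus $e(g,m)<0$ exactly for $g>g^*$, there is no minimizer for $g<g^*$, and the minimizers at $g^*>0$ are the maximizers of $\cR$ on $S_m$.

Let $g>g^*$ and $e:=e(g,m)<0$. Lemma \ref{l:cc} applies to $\cD$ and a minimizing sequence, and gives $e=\cE_g(u)+\lim\cE_g(u_n-u)$ with $\theta:=\|u\|_2^2/m\in(0,1]$. For $v\in S_m$ and $0\le\sigma\le1$ we have $\cE_g(\sqrt\sigma v)\ge\sigma^2\cE_g(v)\ge\sigma^2e$. Therefore
\[
e\ge\cE_g(u)+(1-\theta)^2e\ge\big(\theta^2+(1-\theta)^2\big)e .
\]
It follows that $\theta=1$ and that $u$ is a minimizer.

Now let $g^*>0$, so that $0<\Lambda<\infty$. By \eqref{inf}, $T$ is bounded along every maximizing sequence for $\Lambda$. By Lemma \ref{l:cc},
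\begin{equation}\label{att}
\Lambda\text{ is attained if some maximizing sequence has }\inf_nT(u_n)>0 .
\end{equation}
Clearly (a) implies (c). Assume (c). If $\Lambda=\Lambda_0$, the given $u$ is a maximizer, and if $\Lambda>\Lambda_0$, then \eqref{att} applies. So (a) holds.

If $u$ is a minimizer at $g^*$, then $\cD(u)>0$ and $e(g,m)\le-\frac14(g-g^*)\cD(u)$. This gives (b); the derivative exists because $e$ is concave in $g$. Conversely, assume (b), and let $u_n$ be minimizers for $g_n\downarrow g^*$. For some $\delta>0$,
\[
-\delta(g_n-g^*)\ge\cE_{g_n}(u_n)\ge-\tfrac14(g_n-g^*)\cD(u_n).
\]
So $\cD(u_n)\ge4\delta$, and $\inf_nT(u_n)>0$ by \eqref{young}. As $\cR(u_n)>2/(mg_n)\to\Lambda$, (a) follows from \eqref{att}.

The remaining assertions follow from Lemma \ref{l:zero}, in which $\kappa=\int V$ for $d=2$.
\end{proof}

\section{A non--local Gagliardo--Nirenberg inequality}

This section contains the proof of Theorem \ref{thm:ineq}. Let $d=2$ and $u\in S_1$. Let $\omega(s)$ be the mean of $|\hat\rho(k)|^2$ over the circle $|k|^2=s$, and put
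\[
I_\alpha:=\int_0^\infty s^\alpha\omega(s)\,ds=4\pi\||\nabla|^\alpha\rho\|_2^2,\qquad c:=\frac{8\pi}{a_*}.
\]
Then \eqref{GN} and \eqref{SV} read
\begin{equation}\label{I}
I_0\le cT,\qquad I_{1/2}\le\tfrac83T\sqrt{I_0}\le\tfrac83T\sqrt{cT}.
\end{equation}
The function $v=(1+|x|^2)^{-2}$ has $\|v\|_2^2=\pi/3$, $\|v\|_4^4=\pi/7$ and $\|\nabla v\|_2^2=4\pi/5$. It is not an optimizer of \eqref{GN}, since its decay is incompatible with an equation $-\Delta v+av=bv^3$ with $a>0$. Hence
\begin{equation}\label{c}
c>15/7 .
\end{equation}

Since $\hat h=|\hat\rho|^2$ and $I_{1/2}<\infty$, we have $h\in C^1$ and $4\pi\bar h(r)=\int_0^\infty J_0(r\sqrt s)\omega(s)ds$, where $J_n$ denotes the Bessel function. Therefore
\[
\cF(u):=4\pi\Big(\bar h(1)-\frac12\bar h'(1)\Big)=\int_0^\infty\mu(\sqrt s)\,\omega(s)\,ds,\qquad\mu(k):=J_0(k)+\frac k2J_1(k).
\]
By homogeneity and dilation, Theorem \ref{thm:ineq} is equivalent to
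\begin{equation}\label{goal}
\cF(u)<cT(u)\qquad\text{for all }u\in S_1 .
\end{equation}
We need the following bounds, which are proved in Appendix \ref{app}.

\begin{lemma}\label{l:mu}
For all $k\ge0$ we have $|\mu(k)|\le C(1+k)^{1/2}$ and
\begin{align}
\mu(k)&\le1+k/22,\label{mu1}\\
\mu(k)&\le0.15\,k+(1-0.12\,k^2)_+,\label{mu2}\\
\mu(k)&\le1-\tfrac1{90}\min\{k^4,25\}+\tfrac1{7000}k^4.\label{mu3}
\end{align}
\end{lemma}

In particular, $\cF$ is admissible with $X=H^{1/4}$.

\subsection{Large kinetic energy}

\begin{lemma}\label{l:large}
If $u\in S_1$ and $T\ge6$, then $\cF(u)\le\frac{15}7T$.
\end{lemma}

\begin{proof}
Let $p(t):=1.6t+0.8t^2-0.7t^3$, and define a radial function on $\R^2$ by
\[
y(r):=1-p(1-r^2)\quad(r<1),\qquad y(r):=-1+\tfrac2{15}r^{-4}\quad(r>1).
\]
Its jumps are $y(1-)-y(1+)=\frac{28}{15}$ and $y'(1-)-y'(1+)=\frac{16}5+\frac8{15}=2\cdot\frac{28}{15}$. We claim that
\begin{equation}\label{y}
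0\le\Delta y\le12(1-y^2)\qquad\text{for }r\ne1 .
\end{equation}
For $r>1$ we have $0\le\Delta y\le16(1+y)$ and $12(1-y)\ge16$, which suffices. For $r<1$, put $t=1-r^2$. Then $\frac14\Delta y=p'-(1-t)p''=7.4t-6.3t^2\ge0$, and
\begin{align*}
\frac{3(1-y^2)-\frac14\Delta y}t&=2.2+3.42t-11.88t^2+4.8t^3+3.36t^4-1.47t^5\\
&=\sum_{j=0}^5b_jt^j(1-t)^{5-j}
\end{align*}
with $(b_0,\dots,b_5)=(2.2,\,14.42,\,23.8,\,11.68,\,2,\,0.43)$. This proves \eqref{y}.

For $u\in C_c^\infty$, Green's formula inside and outside the unit circle gives
\[
\int y\Delta h-\int_{r\ne1}h\Delta y=2\pi\cdot\tfrac{28}{15}\big(\bar h'(1)-2\bar h(1)\big)=-\tfrac{28}{15}\cF(u).
\]
Since $-\Delta h(z)=\int\nabla\rho(x+z)\cdot\nabla\rho(x)\,dx$, this says that
\[
\tfrac{28}{15}\cF(u)=4\iint y(x-x')\,u(x)u(x')\,\nabla u(x)\cdot\nabla u(x')\,dx\,dx'+\int_{r\ne1}h\Delta y .
\]
The identity extends to $H^1$ by continuity. For $u\in S_1$ we have $h\ge0$ and $\int h=1$. By Cauchy--Schwarz, the first term on the right is at most $4T(\int y^2h)^{1/2}\le2T\int(1+y^2)h$. By \eqref{y} and $T\ge6$, the second is at most $2T\int(1-y^2)h$. The sum of these bounds is $4T$.
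\end{proof}

\subsection{Intermediate kinetic energy}

The next bound is the angular average of an inequality of Zhang \cite{Z} between characteristic functions and Fisher information. We include its short proof.

\begin{lemma}\label{l:Z}
For $u\in S_1$ and $s>0$, we have $\omega(s)\le2T/(2T+s)$.
\end{lemma}

\begin{proof}
Fix $k\ne0$, and put $\nu=k/|k|$ and $T_\nu=\|\partial_\nu u\|_2^2$. After a translation, $a:=|\hat\rho(k)|=\int\rho\cos(k\cdot x)$. By Cauchy--Schwarz and Jensen's inequality,
\[
|k|^2a^2=\Big(\int2u\,\partial_\nu u\,\sin(k\cdot x)\Big)^2\le4T_\nu\int\rho\sin^2(k\cdot x)\le4T_\nu(1-a^2).
\]
Thus $a^2\le4T_\nu/(4T_\nu+|k|^2)$. The right side is concave in $T_\nu$, and the mean of $T_\nu$ over $\nu$ is $T/2$.
\end{proof}

\begin{lemma}\label{l:mid}
If $u\in S_1$ and $\frac52\le T\le6$, then $\cF(u)\le0.97\,cT$.
\end{lemma}

\begin{proof}
By \eqref{mu2}, \eqref{I}, Lemma \ref{l:Z} and \eqref{c},
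\[
\frac{\cF(u)}{cT}\le0.4\sqrt{\frac{7T}{15}}+\frac{14}{15}\int_0^{25/3}\frac{1-0.12s}{2T+s}\,ds .
\]
The function $\tau\mapsto(\tau^2+s)^{-1}$ is convex where $3\tau^2\ge s$. So the right side is convex in $\tau=\sqrt{2T}$ in our range, and it suffices to evaluate it at $T=\frac52$ and $T=6$. The values are
\begin{align*}
0.4\sqrt{7/6}+\tfrac{14}{15}\big(1.6\log\tfrac83-1\big)&<0.433+0.532,\\
0.4\sqrt{14/5}+\tfrac{14}{15}\big(2.44\log\tfrac{61}{36}-1\big)&<0.670+0.268 .\qedhere
\end{align*}
\end{proof}

\subsection{Small kinetic energy}

We use the planar case of an inequality of J\"ungel and Matthes \cite{JM}, which we prove in the form needed here.

\begin{lemma}\label{l:JM}
Let $\rho=e^f\in L^1\cap L^\infty(\R^2)$, where $f$ is smooth and all its derivatives of positive order are bounded. Then $\|\Delta\rho\|_2^2\le\frac87\int\rho^2|\nabla^2f|^2$.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle=\int\rho^2(\cdot)$, let $H$ be the trace--free part of $\nabla^2f$, and put
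\[
A=\langle|\nabla^2f|^2\rangle,\quad P=\langle\nabla f\cdot H\nabla f\rangle,\quad N=\langle|\nabla f|^4\rangle,\quad W=\|\Delta\rho\|_2^2=\|\nabla^2\rho\|_2^2 .
\]
Integrating $\operatorname{div}(\rho^2|\nabla f|^2\nabla f)$ gives $\langle|\nabla f|^2\Delta f\rangle=-N-P$. Since $\nabla^2\rho=\rho(\nabla^2f+\nabla f\otimes\nabla f)$, the two expressions for $W$ become
\[
W=2A-2\langle|H|^2\rangle-N-2P,\qquad W=A+P .
\]
As $H$ is a trace--free symmetric $2\times2$ matrix, $4P\le4(\langle|H|^2\rangle N/2)^{1/2}\le2\langle|H|^2\rangle+N$. Hence $W\le2A-6P=8A-6W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Suppose that \eqref{goal} fails for some $u_0\in S_1$, and let $\ell:=\sup_{S_1}\cF/T\ge c$.

\emph{Step 1: a maximizer.} By Lemmas \ref{l:large} and \ref{l:mid} and by \eqref{c}, $\cF\ge cT$ is possible only if $T<\frac52$. By \eqref{mu1} and \eqref{I}, $\cF/T\le c+\frac4{33}\sqrt{cT}$. Hence $\ell<\infty$. If $\ell=c$, then $u_0$ is a maximizer. If $\ell>c$, then $T$ stays away from $0$ and $\infty$ along a maximizing sequence, and Lemma \ref{l:cc} gives a maximizer. In both cases, taking the absolute value, we find $0\le u\in S_1$ with
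\begin{equation}\label{max}
\cF(u)=\ell T,\qquad I_0\le\ell T,\qquad T<\tfrac52,\qquad\ell>\tfrac{15}7 .
\end{equation}
Its Euler--Lagrange equation is
\begin{equation}\label{EL}
-\Delta u+Tu=\frac{8\pi}\ell\,\Phi u,\qquad\Phi:=\mu(|\nabla|)\rho .
\end{equation}

From $\rho\in H^{1/2}$ we get $\Phi\in L^2$, $\Phi u\in L^{4/3}$ and $u\in W^{2,4/3}\subset H^{3/2}$. If $u\in H^\sigma$ with $\sigma\ge\frac32$, then $\Phi$ and $\Phi u$ lie in $H^{\sigma-1/2}$, so $u\in H^{\sigma+3/2}$. Thus $u$ and $\Phi$ lie in every $H^\sigma$. Harnack's inequality and interior estimates on unit balls now give $u>0$ and $|\partial^\alpha u|\le C_\alpha u$ on $\R^2$. So $f:=\log\rho$ is as in Lemma \ref{l:JM}, which also justifies the integrations by parts below.

\emph{Step 2: an upper bound for $I_2$.} In terms of $f$, equation \eqref{EL} reads
\[
-\tfrac12\Delta f-\tfrac14|\nabla f|^2+T=\frac{8\pi}\ell\Phi .
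\]
Apply $-\Delta$ and integrate against $\rho$. Using $\int\rho\Delta^2f=-\int\rho\nabla f\cdot\nabla\Delta f$ and Bochner's formula $\frac12\Delta|\nabla f|^2=|\nabla^2f|^2+\nabla f\cdot\nabla\Delta f$, we obtain
\begin{equation}\label{K}
K:=\int\rho|\nabla^2f|^2=\frac{4Z}\ell,\qquad Z:=\int_0^\infty s\,\mu(\sqrt s)\,\omega(s)\,ds .
\end{equation}
In particular $Z>0$. Write $Z=\xi T^2$. We bound $I_1$ and $I_2$ in terms of $\xi$.

First, $\|\nabla\rho\|_2^2=-\frac12\int\rho^2\Delta f\le\frac12(2K\int\rho^3)^{1/2}$, and $\int\rho^3\le TI_0/(4\pi^2)$ by \eqref{DD}. With \eqref{max} and \eqref{K} this gives
\begin{equation}\label{I1}
I_1^2\le2KTI_0\le8\xi T^4 .
\end{equation}
Next, Fourier inversion and Cauchy--Schwarz with the weight $a^2+s^2$, where $a^2=I_2/I_0$, give Carlson's bound
\[
4\pi\|\rho\|_\infty\le\int_0^\infty\sqrt{\omega}\,ds\le\sqrt\pi\,(I_0I_2)^{1/4}.
\]
By Lemma \ref{l:JM}, $I_2\le\frac87\cdot4\pi\|\rho\|_\infty K\le\frac87\sqrt\pi\,(\ell TI_2)^{1/4}\cdot4Z/\ell$. Hence $I_2^3\le(\frac{32}7)^4\pi^2\ell^{-3}TZ^4$. Since $(\frac{32}7)^4\pi^2(\frac7{15})^3<438.1<7.6^3$, we get
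\begin{equation}\label{I2}
I_2\le7.6\,\xi^{4/3}T^3 .
\end{equation}

On the other hand, \eqref{mu1} gives $Z\le I_1+\frac1{22}I_{3/2}\le I_1+\frac1{22}\sqrt{I_1I_2}$. Inserting \eqref{I1}, \eqref{I2} and $T<\frac52$, we find
\[
1\le\Big(\frac8\xi\Big)^{1/2}+\frac{8^{1/4}\sqrt{19}}{22}\,\xi^{-1/12}\le\Big(\frac8\xi\Big)^{1/2}+\frac13\,\xi^{-1/12}.
\]
The right side decreases in $\xi$, and at $\xi=16$ it is less than $0.708+0.265<1$. So $\xi<16$, and \eqref{I2} yields
\begin{equation}\label{up}
I_2<307\,T^3 .
\end{equation}

\emph{Step 3: a lower bound for $I_2$.} As $2T<5$, we have $\min\{s^2,25\}\ge4T^2-(4T^2-s^2)_+$. By Lemma \ref{l:Z},
\[
\int_0^{2T}(4T^2-s^2)\,\omega(s)\,ds\le2T\int_0^{2T}(2T-s)\,ds=4T^3 .
\]
Therefore \eqref{mu3} and \eqref{max} give
\[
\ell T=\cF(u)\le\Big(1-\frac{4T^2}{90}\Big)\ell T+\frac{4T^3}{90}+\frac{I_2}{7000}.
\]
Hence $I_2\ge\frac{2800}9(\ell-1)T^3>\frac{3200}9T^3>355\,T^3$. This contradicts \eqref{up}.
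\end{proof}

\section{Proof of Theorem \ref{thm:2d}}

Recall that $\Lambda_0=C_2(\int V)_+$, so that $g_Q=2/(m\Lambda_0)$. Thus $g^*<g_Q$ means $\Lambda>\Lambda_0$.

\subsection{Non--existence of minimizers for $g=g^*$}

\begin{proof}[Proof of assertion 2]
By Lemma \ref{l:zero} and Theorem \ref{thm:gen}, it suffices to show that $\int V>0$ and that $\cD(u)<C_2T\int V$ for all $u\in S_1$. We have
\begin{equation}\label{diff}
h(0)-h(z)=\tfrac12\|\rho(\cdot+z)-\rho\|_2^2>0\qquad\text{for }z\ne0,
\end{equation}
and $h(0)\le C_2T$. This settles the case $V\ge0$.

Let $V$ be radial and satisfy \eqref{M}. The function $M$ is locally absolutely continuous and not identically zero. By dominated convergence, $M(r)/r^2\to0$ both as $r\to0$ and as $r\to\infty$. Integration by parts gives
\[
\int V=\int_0^\infty\frac{M'(r)}{r^2}\,dr=\int_0^\infty\frac{2M(r)}{r^3}\,dr>0 .
\]
Since $\bar h$ is bounded and $C^1$, the same computation gives
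\[
C_2T\int V-\cD(u)=\int_0^\infty\frac{C_2T-\bar h(r)}{r^2}M'(r)\,dr
=\int_0^\infty\frac{2M(r)}{r^3}\Big(C_2T-\bar h(r)+\frac r2\bar h'(r)\Big)dr .
\]
This is strictly positive by Theorem \ref{thm:ineq}.
\end{proof}

\subsection{Existence of minimizers for $g=g^*$}

\begin{proof}[Proof of assertion 3]
We must show $\Lambda>\Lambda_0$. If $\int V\le0$, this is \ref{H2}. Otherwise take $u=Q/\|Q\|_2$, for which $h(0)=C_2T$. Then
\[
\cR(u_t)-\Lambda_0=\frac1T\int(V_--V_+)(z)\big(h(0)-h(tz)\big)\,dz .
\]
Here $\rho\in H^1$ is radial. Put $b:=\frac14\|\nabla\rho\|_2^2$. By \eqref{diff}, $t^{-2}(h(0)-h(tz))$ lies in $[0,b|z|^2]$ and tends to $b|z|^2$ as $t\downarrow0$. Fatou's lemma for $V_-$ and dominated convergence for $V_+$ give
\[
\liminf_{t\downarrow0}\frac{\cR(u_t)-\Lambda_0}{t^2}\ge\frac bT\Big(\int|z|^2V_--\int|z|^2V_+\Big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of assertion 1]
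Under \ref{H3}, $M$ is non--decreasing on $(0,r_0)$ and non--increasing on $(r_0,\infty)$. So if $\int|x|^2V\ge0$, then \eqref{M} holds and assertion 2 applies. If $\int|x|^2V<0$, then assertion 3 applies.
\end{proof}

\subsection{Optimality of the assumptions}

\begin{proposition}\label{p:opt}
Each of the following classes contains a potential in $L^1(\R^2)$ with a first order transition:
\begin{enumerate}
\item non--radial potentials with {\rm\ref{H3}} and $\int|x|^2V>0$;
\item radial potentials with sign pattern $+,-,+$ and $\int|x|^2V>0$;
\item radial potentials with $g^*=g_Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\phi_\e\ge0$ be supported in $B_\e(0)$ with integral one, and put
\[
V=\phi_\e\big(\cdot-(1-\e)e_1\big)-(1-5\e)\,\phi_\e\big(\cdot-(1+\e)e_2\big).
\]
For small $\e$, \ref{H3} holds with $r_0=1$, $\int|x|^2V=\e+O(\e^2)>0$, and $\Lambda_0=5\e C_2$. Fix a Gaussian $u\in S_1$ with $h(e_1)>h(e_2)$. As $\e\to0$ we have $\cD(u)\to h(e_1)-h(e_2)>0$, so $\cR(u)>\Lambda_0$ for small $\e$.

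2. Take a compactly supported radial $V$ with \ref{H3} and negative second moment, and a $u$ with $\cR(u)>\Lambda_0$. Add a non--negative radial function of integral $\e$ supported far away. This does not decrease $\cR(u)$, increases $\Lambda_0$ by at most $\e C_2$, and makes the second moment as large as we wish.

3. Let $V_t=(1+|x|^2)^{-5/4}+tW$ for $t\ge0$, where $W$ is bounded, radial and compactly supported, satisfies \ref{H3}, and has $\int W=0$. Then $\Lambda_0>0$ is independent of $t$. The number $\Lambda(t)$ is continuous by \eqref{young}, equals $\Lambda_0$ at $t=0$, and tends to infinity. Let $t_*$ be the largest $t$ with $\Lambda(t)=\Lambda_0$. There are $a,A>0$ such that $\hat V_t(k)\le\int V_0-a|k|^{1/2}+A|k|$ for all $k$ and $t\le t_*+1$. By \eqref{next}, any $u\in S_1$ with $\cR(u)\ge\Lambda_0$ therefore satisfies
\[
\big(C_2T-\|\rho\|_2^2\big)\int V_0+a\||\nabla|^{1/4}\rho\|_2^2\le CT^{3/2}.
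\]
For small $T$ this forces $\|\rho\|_2^2\ge C_2T/2$. Since $|\hat\rho|\le1$ implies $\||\nabla|^{1/4}\rho\|_2^2\ge C^{-1}\|\rho\|_2^{5/2}$, we get $T^{5/4}\le CT^{3/2}$. So $T$ is bounded away from zero. The maximizers for $t\downarrow t_*$ form a maximizing sequence for $V_{t_*}$, and \eqref{att} applies.
\end{proof}

The last example shows that (c) in Theorem \ref{thm:gen} cannot be replaced by $\Lambda>\Lambda_0$.

\section{Proof of Theorem \ref{thm:1d}}

Let $\kappa$ be as in Lemma \ref{l:zero}. From $\min\{x^2,R^2\}=2\int_0^Rr\mathbf 1_{\{|x|>r\}}dr$ we get
\begin{equation}\label{tail}
\limsup_{R\to\infty}R\int\min\{x^2/R^2,1\}\,V_\pm\,dx\le2\tau_\pm .
\end{equation}
If $\int V<0$, then $\kappa=-\infty$. If $\int V=0$, then
\[
\hat V(k)\le\int(1-\cos kx)V_-\le2\int\min\{k^2x^2/4,1\}\,V_-,
\]
and \eqref{tail} with $R=2/|k|$ gives $\kappa\le2\tau_-$. Under the hypotheses of assertion 2, Lemma \ref{l:zero} thus gives $\Lambda_0=0<\Lambda<\infty$, and Theorem \ref{thm:gen} applies. If $\int V=0$ and $\tau_-<\infty$, we get $\Lambda_0<\infty$ and hence $g^*>0$. This is one half of assertion 3.

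For lower bounds on $\Lambda$, let $\rho$ be the Gaussian density of variance $R^2/4$. Then $T=R^{-2}$ and
\[
\sqrt\pi\,\cR(u)=R\int V(x)e^{-x^2/R^2}dx .
\]
If $\int V>0$, this tends to infinity with $R$, which proves assertion 1. If $\int V=0$, it equals
\[
R\int(V_--V_+)\big(1-e^{-x^2/R^2}\big)\ge\frac R2\int_{|x|>R}V_--R\int\min\{x^2/R^2,1\}\,V_+ .
\]
By \eqref{tail}, this is unbounded above when $\tau_+<\infty=\tau_-$. This completes assertion 3.

The potential in assertion 4 has $\hat V(k)=\pi|k|e^{-|k|}$, because $\int_0^\infty ke^{-k}\cos(kx)\,dk=\operatorname{Re}(1-ix)^{-2}=V(x)$. By Lemma \ref{l:zero}, $\Lambda_0=\pi C_1\in(0,\infty)$. Since $\hat V(k)<\pi|k|$ for $k\ne0$, every $u\in S_1$ satisfies
\[
\cD(u)<\pi\||\nabla|^{1/2}\rho\|_2^2\le\Lambda_0T .
\]
So $g^*=2/(\pi mC_1)>0$, and condition (c) of Theorem \ref{thm:gen} fails. \qed

\appendix

\section{Computations on the multiplier $\mu$}\label{app}

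We use the following tabulated facts \cite[Tables 9.1 and 9.5]{AS}. The first two positive zeros of $J_2$ are $5.13\ldots$ and $8.41\ldots$, and to four decimals
\[
\begin{array}{c|ccc}
k&7&7.5&8\\\hline
J_0(k)&0.3001&0.2663&0.1717\\
J_1(k)&-0.0047&0.1352&0.2346
\end{array}
\]
Hence $\mu(7)<0.29$, $\mu(7.5)<0.78$ and $\mu(8)<1.12$.

\begin{proof}[Proof of Lemma \ref{l:mu}]
We first collect three facts. Since $\mu'=-kJ_2/2$, the function $\mu$ decreases on $[0,5.13\ldots]$ and increases from there up to $8$. On any subinterval of $[0,8]$, it is therefore largest at an endpoint.

Next, $\mu(k)=\sum_{j\ge0}(-1)^j(1-j)(k^2/4)^j/(j!)^2$. For $k\le3$, the terms with $j\ge2$ alternate and decrease in modulus. So
\begin{equation}\label{taylor}
\mu(k)\le1-\frac{k^4}{64}+\frac{k^6}{1152}\qquad\text{for }0\le k\le3 .
\end{equation}

Finally, we use Sonin's classical argument. The function $w=\sqrt kJ_0$ solves $w''+qw=0$ with $q=1+1/(4k^2)$. As $q$ decreases, $w^2+w'^2/q$ increases, and its limit at infinity is $2/\pi$. Since $\mu=\frac5{4\sqrt k}w-\frac{\sqrt k}2w'$, Cauchy--Schwarz gives $\mu^2\le\frac1{2\pi}(k+\frac{13}{2k})$. Thus
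\begin{equation}\label{env}
|\mu(k)|\le\sqrt{0.18\,k}\le\min\{0.15\,k,\ 1+k/22\}\qquad\text{for }k\ge8 .
\end{equation}
In particular, $|\mu(k)|\le C(1+k)^{1/2}$.

We now prove \eqref{mu2}. Put $k_0:=\sqrt{25/3}<3$. On $[0,k_0]$, by \eqref{taylor}, it suffices that
\[
P(k):=0.15-0.12k+\frac{k^3}{64}-\frac{k^5}{1152}>0\qquad\text{on }[0,3].
\]
We have $P(0)>0$ and $P(3)=0.0009375$. The only interior local minimum is at $k^2=(54-\sqrt{151.2})/10$, that is $k=2.042\ldots$, where $P>0.007$. On $[k_0,7]$ we have $\mu\le\max\{\mu(k_0),\mu(7)\}\le0.15k_0$. On $[7,7.5]$ we have $\mu<0.78<0.15\cdot7$, and on $[7.5,8]$ we have $\mu<1.12<0.15\cdot7.5$. For $k\ge8$ we use \eqref{env}.

Inequality \eqref{mu1} follows from $\mu\le1$ on $[0,k_0]$, from \eqref{mu2} on $[k_0,8]$, and from \eqref{env} for $k\ge8$.

For $k^2\le5$, \eqref{mu3} follows from \eqref{taylor}, since $\frac1{64}-\frac5{1152}>\frac1{90}$. On $[\sqrt5,k_0]$ we have $\mu\le\mu(\sqrt5)\le\frac{13}{18}$. For $k\ge k_0$, \eqref{mu2} gives
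\[
\mu(k)-\frac{k^4}{7000}\le\max_{x\ge0}\Big(0.15x-\frac{x^4}{7000}\Big)=0.1125\cdot262.5^{1/3}<0.1125\cdot6.41<\frac{13}{18}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{DD} M. Del Pino and J. Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions, \emph{J. Math. Pures Appl.} 81 (2002), 847--875.

\bibitem{IM} N. Ikoma and K. My\'sliwy, Existence and order of the self--binding transition in non--local non--linear Schr\"odinger equations, arXiv:2504.06988.

\bibitem{JM} A. J\"ungel and D. Matthes, The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J. Math. Anal.} 39 (2008), 1996--2015.

\bibitem{KB} W. Kr\'olikowski and O. Bang, Solitons in nonlocal nonlinear media: exact solutions, \emph{Phys. Rev. E} 63 (2000), 016610.

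\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, The mean-field approximation and the non-linear Schr\"odinger functional for trapped Bose gases, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6131--6157.

\bibitem{Lieb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Stud. Appl. Math.} 57 (1977), 93--105.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, Parts 1 and 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145 and 223--283.

\bibitem{LZ} Z. Lv and Y. Zhang, The Yukawa--Hartree problem at fixed mass: sharp binding threshold, uniqueness of ground states and multiplicity of bound states, arXiv:2612.10957.

\bibitem{P} T. Pistillo, Ground states for the Hartree energy functional in the critical case, arXiv:2512.16513.

\bibitem{W} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, \emph{Comm. Math. Phys.} 87 (1983), 567--576.

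\bibitem{Z} Z. Zhang, Inequalities for characteristic functions involving Fisher information, \emph{C. R. Math. Acad. Sci. Paris} 344 (2007), 327--330.

\end{thebibliography}

\end{document}
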